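\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}
\newtheorem{example}{\sc Example}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}{\sc Proposition}

\newcommand{\p}{\mathbf{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lx}{\widetilde{\mathbf{x}}}
\newcommand{\ly}{\widetilde{\mathbf{y}}}
\newcommand{\X}{\widetilde{\mathbf{X}}}
\newcommand{\Y}{\widetilde{\mathbf{Y}}}
\newcommand{\B}{\mathcal{B}}

\title[Efficiency, Shortages, and Prices]{Efficiency, Shortages, and Prices\\ in Combinatorial Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

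\begin{document}

\begin{abstract}
Lotteries over bundles of indivisible goods can be decentralized by linear prices. Nguyen, Teytelboym and Vardi proved that a lottery allocation is ordinally efficient exactly when it arises in a Competitive Equilibrium from Random Incomes (CERI). Their proof rests on Farkas' lemma. We give a shorter proof that uses no duality or separation theorem and says what the prices are. Among certain small improvements on an efficient allocation, take one that overshoots the capacities least. Its vector of shortages is an equilibrium price vector, and a single first-order condition verifies this.
\end{abstract}

\maketitle

\section{Introduction}

In combinatorial assignment, a designer distributes bundles of indivisible goods, such as course schedules or food donations, and cannot charge money for them. Fairness usually calls for lotteries. When agents report only rankings of bundles, the usual efficiency criterion for lotteries is \emph{ordinal efficiency} \citep{BM}.

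\citet{NTV}, henceforth NTV, gave this criterion a market interpretation. In their Competitive Equilibrium from Random Incomes (CERI), each agent draws a token income and buys her favorite affordable bundle, and markets clear in expectation. Their main theorem (Theorem~3 there) says that the CERI allocations are exactly the ordinally efficient ones. This paper gives a simpler proof of that theorem in full generality.

The idea is to read the prices off an allocation. Every improvement on an efficient allocation demands too much of some good. We choose, from a suitable family of small improvements, one with the least sum of squared shortages, and we set
\[
\text{price of a good}\;=\;\text{shortage of that good}.
\]
If an agent could switch to a better bundle without paying more, then mixing in that switch would give an improvement with a still smaller sum. So better bundles cost more, which is what an equilibrium needs.

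First, we turn this observation into a complete proof of the characterization (Theorem~\ref{thm:main}). It needs no lemmas. Its only analytic ingredients are that a continuous function on a simplex has a minimum and that the derivative of $(s^+)^2$ is $2s^+$. Table~\ref{tab} compares it with the original.

Second, we show that the characterization implies the theorem of the alternative that NTV invoke (Proposition~\ref{prop:ville}). Their citation therefore carries the difficulty of the theorem, and removing it is a real saving.

Third, NTV pair the characterization with an implementation by near-feasible Pareto-efficient allocations, for which they quote a rounding theorem. We include a direct proof by known rounding ideas (Theorem~\ref{thm:impl}), so that the combined statement is also proved from scratch. Theorem~\ref{thm:main} does not depend on it.

\begin{table}[ht]
\centering\small
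\begin{tabular}{l|p{0.35\textwidth}p{0.29\textwidth}}
\hline
 & NTV & This paper\\
\hline
Efficient $\Rightarrow$ CERI & Form a linear system, dualize it, turn a dual solution into an allocation & Minimize the shortage\\
CERI $\Rightarrow$ efficient & The same duality, and a decomposition of dominance into upward moves & Compare costs\\
Theorem quoted & Farkas' lemma & None\\
Prices & A solution of the linear system & The least shortage vector\\
\hline
\end{tabular}
\medskip
\caption{The two proofs of the characterization.}\label{tab}
\end{table}

Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:model} sets out the model. Section~\ref{sec:ceri} states the results, Section~\ref{sec:compare} compares the proofs, and Section~\ref{sec:end} concludes. The whole proof of the characterization is Appendix~\ref{app:main}.

\section{Relationship to existing work}\label{sec:lit}

We draw on three lines of work.

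\subsection*{Welfare theorems for random assignment}
For unit demand, \citet{BM} characterized ordinal efficiency by the acyclicity of a relation on goods. \citet{McL} used polyhedral separation to show that an ordinally efficient assignment maximizes total expected utility for some compatible utilities. \citet{Man} replaced the separation by a short construction based on acyclicity. Our aim is similar to Manea's, but with bundles an ordering of the goods is not enough, because price ratios matter (Example~\ref{ex}). For expected-utility agents, second welfare theorems are due to \citet{MP} and, with personalized Lindahl prices, to \citet{EEV}.

The closest work is NTV, whose proof is the only earlier one of Theorem~\ref{thm:main} that we know. The model, the equilibrium concept and the statements of both theorems below are theirs. So is the observation that one only needs prices under which better bundles cost more and goods in excess supply are free, since each agent can then be paid the cost of her bundle.

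\subsection*{Least squares and theorems of the alternative}
Obtaining multipliers from a nearest point is classical. \citet[Section~16]{vNM} prove a theorem of the alternative in this way, and \citet{Dax} and \citet{CHP} give least-squares proofs of the theorems of Farkas and Gordan. Constraint violations also serve as multipliers in the quadratic penalty method \citep{McS}. We borrow this device. Our contribution is to apply it to a family of lottery allocations chosen so that the violation itself satisfies all the conditions on CERI prices.

\subsection*{Rounding}
NTV obtain implementability from \citet[Theorem~2.1]{NPV}. Our proof of Theorem~\ref{thm:impl} uses the counting argument of \citet{KLS} together with the familiar device of rounding in two opposite directions to preserve marginals; see \citet{Ban} for a general treatment. We claim no new idea in that part.

\section{Model}\label{sec:model}

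There are $n$ agents and $m$ goods, with capacities $\cc\in\mathbb{Z}^m_{\ge0}$. Agent $i$ has a finite set $\Psi_i\subset\mathbb{Z}^m_{\ge0}$ of \emph{acceptable bundles}, containing $\zero$, and a strict ranking $\succ_i$ of $\Psi_i$. We write $\y\succeq_i\x$ if $\y\succ_i\x$ or $\y=\x$. Neither monotonicity nor free disposal is assumed.\footnote{NTV also rank $\zero$ last, which the proofs below do not need.} For a vector $\z$, let $\z^+$ be its coordinatewise positive part and $\|\z\|$ its Euclidean norm.

A \emph{lottery allocation} $\X=(\lx_1,\dots,\lx_n)$ gives each agent $i$ a lottery over $\Psi_i$. Its \emph{excess demand} is
\[
\z(\X):=\sum_i\mathbb{E}[\lx_i]-\cc,
\]
and its \emph{shortage} is $\z(\X)^+$. It is \emph{feasible} if $\z(\X)\le\zero$. Good $j$ is \emph{slack} in $\X$ if $z_j(\X)<0$.

\begin{definition}[\citealp{BM}]\label{def:eff}
A lottery allocation $\Y$, feasible or not, \emph{improves on} $\X$ if
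\[
\mathbb{P}(\ly_i\succeq_i\w)\ge\mathbb{P}(\lx_i\succeq_i\w)\qquad\text{for all $i$ and all }\w\in\Psi_i,
\]
with at least one strict inequality. A feasible $\X$ is \emph{ordinally efficient} if no feasible lottery allocation improves on it.
\end{definition}

A \emph{mixture} of lottery allocations is a convex combination of their probability vectors. Excess demand and the probabilities in Definition~\ref{def:eff} are affine in these vectors. In particular, a mixture of improvements on $\X$ is an improvement on $\X$.

\section{Competitive Equilibrium from Random Incomes}\label{sec:ceri}

Given prices $\p\in\mathbb{R}^m_{\ge0}$ and an income $b\ge0$, let $D_i(\p,b)$ be the $\succ_i$-best bundle $\x\in\Psi_i$ with $\p\cdot\x\le b$. A \emph{random income} is a nonnegative random variable.

\begin{definition}[NTV]\label{def:ceri}
Prices $\p\ge\zero$ and a lottery allocation $\X$ form a \emph{CERI} for the random incomes $(\B_1,\dots,\B_n)$ if
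\begin{enumerate}
\item[(i)] $D_i(\p,\B_i)$ is distributed as $\lx_i$ for every $i$, and
\item[(ii)] $\X$ is feasible and every good that is slack in $\X$ has price zero.
\end{enumerate}
In this case $\X$ is a \emph{CERI allocation}.
\end{definition}

\subsection*{Efficiency}

\begin{theorem}[Characterization; NTV, Theorem~3]\label{thm:main}
A lottery allocation is ordinally efficient if and only if it is a CERI allocation for some profile of random incomes.
\end{theorem}

The ``if'' direction is the usual argument that an improvement costs more than the supply is worth. For the ``only if'' direction, consider each way of moving a small probability $\epsilon$ from a bundle that an agent receives to one that she prefers. Among the mixtures of the resulting allocations, let $\Y$ have the shortage of least norm, and put
\[
\p=\z(\Y)^+.
\]
Each requirement on prices now has an immediate reason. Prices are nonnegative because shortages are. Slack goods are free because $\epsilon$ is small. Some price is positive because $\X$ is efficient. Better bundles cost more because $\Y$ is a minimizer.

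Efficiency is used only to ensure that $\p\ne\zero$. So when the same minimization is run on an arbitrary feasible allocation, it returns either a feasible improvement or CERI prices.

\begin{example}\label{ex}
There is one unit of good $a$ and there are two units of good $b$. Three agents rank their acceptable bundles as follows:
\[
\{b,b\}\succ_1\{a\}\succ_1\emptyset,\qquad
\{a\}\succ_2\{b\}\succ_2\emptyset,\qquad
\{b\}\succ_3\emptyset.
\]
Give each agent her first and second choices with probability $\frac12$ each. This exhausts both goods. Each agent has one way to move up, and the three moves create excess demands $\epsilon(-1,2)$, $\epsilon(1,-1)$ and $\epsilon(0,1)$. The least shortage is attained at the weights $(\frac5{13},\frac8{13},0)$ and equals $\frac{\epsilon}{13}(3,2)$.

After rescaling, the prices are $(p_a,p_b)=(3,2)$. They support the allocation when agent~1's income is $4$ or $3$, agent~2's is $3$ or $2$, and agent~3's is $2$ or $0$, each with probability $\frac12$. Note that all supporting prices must satisfy $p_b<p_a<2p_b$.
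\end{example}

\subsection*{Implementability}
Suppose that no acceptable bundle has more than $\Delta$ units, where $\Delta\ge1$ is an integer. An \emph{ex-post implementation} of a CERI is a joint distribution of incomes $(b_1,\dots,b_n)$ with marginals $\B_1,\dots,\B_n$, under which agent $i$ receives $D_i(\p,b_i)$.

\begin{theorem}[Implementability; NTV, Theorems~2 and~4]\label{thm:impl}
Every CERI has an ex-post implementation in which each realized allocation $(\x_1,\dots,\x_n)$ satisfies $\sum_i\x_i\le\cc+(\Delta-1)\one$. In any ex-post implementation, each realized allocation is Pareto-efficient for the capacities $\sum_i\x_i$.
\end{theorem}

The proof, in Appendix~\ref{app:impl}, repeatedly splits the lottery allocation into two with smaller supports. It holds expected demand fixed only for goods that could still be overallocated by $\Delta$ units, and a count shows that this always leaves room to split.

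\section{Relationship to the existing proof}\label{sec:compare}

NTV write the conditions on prices as a system $\mathcal{A}\p\ge\one$, $\p\ge\zero$, with an integer matrix $\mathcal{A}$, and apply Farkas' lemma. They then rescale a solution of the dual system twice to make it a feasible improvement. For the converse they use the fact, stated without proof, that stochastic dominance decomposes into upward moves of probability.

In our proof, one choice of $\epsilon$ does the work of the two rescalings, and there is no dual system to form or interpret. A one-line first-order condition takes the place of Farkas' lemma. The next result measures how much that lemma contributes to the original. The case of it used by NTV is the theorem of \citet{Vil} for integer vectors, and this is itself a special case of the characterization.

\begin{proposition}\label{prop:ville}
Theorem~\ref{thm:main} implies the following. If no convex combination of $\dd_1,\dots,\dd_n\in\mathbb{Z}^m$ is $\le\zero$, then some $\p\ge\zero$ has $\p\cdot\dd_i>0$ for all $i$.
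\end{proposition}

\begin{proof}
Let $\x=L\one$, where the integer $L$ exceeds the absolute value of every entry of every $\dd_i$. Let agent $i$ have three acceptable bundles, ranked $\x+\dd_i\succ_i\x\succ_i\zero$, and let $\cc=n\x$. Give $\x$ to everyone. An improvement gives each agent $i$ the bundle $\x+\dd_i$ with some probability $\lambda_i$ and $\x$ otherwise, where the $\lambda_i$ are not all zero. Its excess demand is $\sum_i\lambda_i\dd_i$, so it is infeasible. By Theorem~\ref{thm:main}, there are prices at which each agent demands $\x$ at some income. At these prices, each $\x+\dd_i$ costs more than $\x$.
\end{proof}

Thus every proof of the characterization yields a proof of this theorem of the alternative. The proof in Appendix~\ref{app:main} does that work itself and is still shorter than the reduction that it replaces.

\section{Conclusion}\label{sec:end}

An ordinally efficient allocation is supported by the shortages of its least infeasible small improvement. This gives an elementary proof of NTV's characterization and an interpretation of their prices. We have not revisited their results on existence, envy and incentives. One direction for further work is to adapt the argument to preferences with indifferences, for which \citet{Hig} studies a related equilibrium with random prices.

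\appendix
\section{Omitted proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\emph{Only if.} Let $\X$ be ordinally efficient. An \emph{upgrade} is a triple $u=(i,\x,\y)$ with $\x$ in the support of $\lx_i$ and $\y\succ_i\x$. It suffices to find $\p\ge\zero$ that vanishes on the slack goods and has $\p\cdot\y>\p\cdot\x$ for every upgrade. For then $D_i(\p,\p\cdot\x)=\x$ for all $\x$ in the support of $\lx_i$, and the incomes $\B_i:=\p\cdot\lx_i$ give a CERI.

If there is no upgrade, take $\p=\zero$. Otherwise, let $\X^u$ be obtained from $\X$ by moving probability $\epsilon$ from $\x$ to $\y$ in agent $i$'s lottery. As there are finitely many upgrades, we can fix $\epsilon>0$ so small that each $\X^u$ is a lottery allocation in which the slack goods remain slack. Since $\X$ is feasible,
\begin{equation}\label{eq:up}
\z(\X^u)=\z(\X)+\epsilon(\y-\x)\le\epsilon(\y-\x).
\end{equation}

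Choose a mixture $\Y$ of the allocations $\X^u$ that minimizes $\|\z(\Y)^+\|^2$, a continuous function of the mixing weights, and set $\p:=\z(\Y)^+$. The slack goods remain slack in $\Y$, so $\p$ vanishes on them. Each $\X^u$ improves on $\X$, hence so does $\Y$. Therefore $\Y$ is infeasible, and $\p\ne\zero$.

Moving from $\Y$ toward any $\X^u$ cannot lower the objective. The gradient of $\z\mapsto\|\z^+\|^2$ is $2\z^+$, so $\p\cdot(\z(\X^u)-\z(\Y))\ge0$. Together with \eqref{eq:up}, this gives
\[
\epsilon\,\p\cdot(\y-\x)\;\ge\;\p\cdot\z(\X^u)\;\ge\;\p\cdot\z(\Y)\;=\;\|\p\|^2\;>\;0 .
\]

\medskip
\emph{If.} Let $(\p,\X)$ be a CERI, so that $\X$ is feasible and $\p\cdot\z(\X)=0$, and let $\Y$ improve on $\X$. Lay out each lottery along $[0,1)$, best bundle first, giving each bundle a half-open interval whose length is its probability. Let $\x_i(t)$ and $\y_i(t)$ be the bundles of $\lx_i$ and $\ly_i$ at the point $t$. Definition~\ref{def:eff} with $\w=\x_i(t)$ gives $\y_i(t)\succeq_i\x_i(t)$. Since $\Y\ne\X$, for some $i$ the preference is strict on a set of positive length.

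Agent $i$ demands $\x_i(t)$ at some income, so every bundle she prefers to it costs strictly more. Integrating over $t$ and summing over $i$ yields $\p\cdot\z(\Y)>\p\cdot\z(\X)=0$. As $\p\ge\zero$, the allocation $\Y$ is infeasible. \qed

\subsection{Proof of Theorem~\ref{thm:impl}}\label{app:impl}

For a lottery allocation $\X$, let $S_i$ be the support of $\lx_i$, let $\pi_i(\x):=\mathbb{P}(\lx_i=\x)$, and let $k:=\sum_i(|S_i|-1)$. Say that good $j$ is \emph{at risk} if some choice of one bundle from each $S_i$ uses at least $c_j+\Delta$ units of it. We prove the following claim by induction on $k$.

\begin{quote}
If $z_j(\X)\le0$ for every good $j$ at risk, then $\X$ is a mixture of deterministic allocations that each use at most $\cc+(\Delta-1)\one$.
\end{quote}

If $k=0$, then $\X$ is deterministic and a good at risk would have $z_j(\X)\ge\Delta>0$. So no good is at risk, and the claim follows by integrality.

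Let $k>0$, let $R$ be the set of goods at risk, and write $\x(R):=\sum_{j\in R}x_j\le\Delta$. For $j\in R$ we have $\sum_i\sum_{\x\in S_i}x_j\ge c_j+\Delta$ and $\sum_i\sum_{\x\in S_i}\pi_i(\x)x_j\le c_j$. Subtracting and summing over $R$ gives
\begin{equation}\label{eq:count}
\Delta|R|\;\le\;\sum_i\sum_{\x\in S_i}(1-\pi_i(\x))\,\x(R)\;\le\;\Delta k .
\end{equation}
The perturbations $h=(h_i(\x))_{i,\,\x\in S_i}$ with $\sum_{\x\in S_i}h_i(\x)=0$ for each $i$ form a vector space $V$ of dimension $k$. Some nonzero $h\in V$ satisfies
\begin{equation}\label{eq:keep}
\sum_i\sum_{\x\in S_i}h_i(\x)\,x_j=0\qquad\text{for all }j\in R.
\end{equation}
This is clear if $|R|<k$. Otherwise $|R|=k$ and \eqref{eq:count} is tight, so $\x(R)=\Delta$ for all $\x\in S_i$ whenever $|S_i|>1$. Also $h_i=0$ whenever $|S_i|=1$. The sum of the $k$ equations \eqref{eq:keep} then holds identically on $V$, so one of them is redundant and there is again a nonzero solution.

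The vector $h$ has entries of both signs. Move from $\pi$ along $h$, and separately along $-h$, until some probability first reaches zero. This expresses $\X$ as a mixture of two lottery allocations with smaller $k$. Their supports lie within those of $\X$, so their goods at risk belong to $R$. By \eqref{eq:keep}, excess demand for those goods is unchanged. The induction hypothesis applies to both, which proves the claim.

Now let $(\p,\X)$ be a CERI for $(\B_1,\dots,\B_n)$. The claim applies because $\X$ is feasible. Draw $(\x_1,\dots,\x_n)$ from the resulting mixture, and then draw each $b_i$ from the distribution of $\B_i$ conditional on $D_i(\p,\B_i)=\x_i$. Since $\x_i$ is distributed as $D_i(\p,\B_i)$, the income $b_i$ is distributed as $\B_i$. This is the required implementation.

Finally, a realized allocation of any ex-post implementation, together with $\p$ and the realized incomes, is a CERI for the capacities $\sum_i\x_i$. By Theorem~\ref{thm:main}, it has no feasible improvement at those capacities, and in particular no deterministic one. \qed

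\end{document}
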